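# The Time–Space Trade-off for Voronoi Diagrams of Every Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n$ sites in the plane be given in read-only memory, and let $\kappa=\min(k,n-k)$. For any $\log n\le S\le n$, we list the vertices of their order-$k$ Voronoi diagram using $O(S)$ bits of work space, in expected time
$$O\bigl(n^2/S+n^2\kappa/S^2+n\kappa\log^{O(1)}n\bigr).$$
We also prove that $\Omega(n^2/S+n^2\kappa/S^2+n\kappa)$ time is necessary. This answers questions of Banyassady, Korman and Mulzer. The bound is new already for $k=1$, that is, for Delaunay triangulations. The algorithm walks through a canonical decomposition of a pseudo-random sample, and stores neither the sample nor the decomposition.

## 1. Introduction

For sorting and for planar convex hulls, the price of a small memory is known. With $S$ bits of work space the time is $\Theta(n^2/S)$, until this drops to $n\log n$ [Bea91, PR98, DE14]. For Voronoi diagrams a logarithmic gap has remained, and for their higher-order versions even the shape of the trade-off was unknown.

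**The model.** The input is a read-only array of $n$ sites, no three collinear and no four cocircular. The work space has $O(S)$ bits, where $\log n\le S\le n$, and so it has $O(s)$ words for $s=S/\log n$. In one step the algorithm can operate on words, draw a random word, or find the sign of a constant-degree polynomial in the coordinates of $O(1)$ sites. The output stream is write-only.

**The problem.** The *order-$k$ Voronoi diagram* groups the points of the plane by their set of $k$ nearest sites. Its cells are convex. A vertex is the center of a circle that passes through three sites and encloses $k-1$ or $k-2$ others. The task is to list every vertex once, as a triple of sites together with this count. These data determine the three edges leaving the vertex. For $k=1$, the output is the list of Delaunay triangles.

**Previous work.** With unrestricted space, Chan, Cheng and Zheng [CCZ24] compute the diagram in $O(n\log n+nk)$ expected time.

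For $k=1$, Asano *et al.* [AMRW11] use $O(n^2)$ time and $O(1)$ words. Korman *et al.* [KMR+18] gave a randomized trade-off. Banyassady *et al.* [BKM+18] improved it to $O((n^2/s)\log s)$ deterministic time.

The latter paper also computes the diagrams of orders $1,\ldots,k$, in $O(n^2k^5(\log s+k\log k)/s)$ time, provided that $k=O(\sqrt s)$. The survey of Banyassady, Korman and Mulzer [BKM18, Open Problem 1] asks four questions:

1. What is the best trade-off for higher-order diagrams?
2. Are there non-trivial lower bounds?
3. Can one order be computed without the lower ones?
4. What can be done when $k>\sqrt s$?

**Our results.** The upper bound (Theorem 4.2) holds for all $k$ and does not compute the lower orders. It matches the lower bound (Theorem 5.3) up to a *constant* factor whenever
$$S\le \max(n/\kappa,\sqrt n\,)/\log^{c}n,$$
for an absolute constant $c$. For larger $S$, it is within a polylogarithmic factor of the worst-case output size.

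In particular, in this range the complexity of Delaunay triangulation is $\Theta(n^2/S)$. This is smaller than the previous bound by a factor of $\log n\log s$. With $O(1)$ words, it is $\Theta(n^2/\log n)$.

Our algorithm is Las Vegas, whereas that of [BKM+18] is deterministic. That paper also reports each edge with both of its endpoints. For this output format we prove only the weaker bound $O((n^2\kappa/S+n\kappa^2)\log^{O(1)}n)$, in Corollary 4.3.

**Sketch of the algorithm.** Our starting point is Har-Peled's shortest path algorithm for polygons [Har16]. It cuts the input into canonical pieces that fit in memory and walks from piece to piece by point location. Sequences of bounded independence stand in for random choices that are too long to store. We apply this idea to the arrangement of the lifted sites in $\mathbb R^3$.

Sampling is a standard tool for higher-order diagrams [ABMS98, Cha00]. Korman *et al.* [KMR+18] store a small sample, and so face large subproblems. We take a sample of about $n/S$ sites, which exists only as a seed. A simplex of its triangulated arrangement typically meets $O(S)$ planes, and the lifted diagram visits $O((n/S)(1+\kappa/S))$ simplices. We traverse these by reverse search [AF92].

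It remains to handle a simplex in roughly $O(n)$ time, although we can afford only $O(1)$ bits for each of its planes. We split the simplex recursively. As the lists of planes get shorter, we record their positions in the array more precisely, and rereading them becomes cheaper. Approximate positions are borrowed from the sorting algorithm of Pagter and Rauhe [PR98]. A stack of shrinking lists appears in the selection algorithm of Elmasry *et al.* [EJKS14].

**Paper organization.** Section 2 describes the decomposition, Section 3 handles one simplex, and Section 4 describes the walk. The lower bound is in Section 5.

## 2. An implicit decomposition

### 2.1. Lifting the diagram

Map a site $p$ to the plane $h_p(x)=|p|^2-2\langle p,x\rangle$, so that nearer sites give lower planes. Let $H$ be the set of these planes. Any three of them meet in one point, and no four meet. The *level* of a point is the number of planes strictly below it.

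**Lemma 2.1** (Lee [Lee82]). *In the arrangement of any $m$ planes of $H$, there are $O((i+1)m)$ vertices with exactly $i$ planes below them. The same bound holds with "above" in place of "below".*

Negating all the planes exchanges the orders $k$ and $n-k$. We use the special form of the planes only in Lemma 2.1 and in Appendix A.1, and both are unaffected by negation. So in Sections 2–4 we assume $k=\kappa\le n/2$.

Let $\omega$ be a symbolic, infinitely large number, and set
$$Q=[-\omega,\omega]^2,\qquad B=[-\omega^2,\omega^2]\times[-\omega^3,\omega^3]\times[-\omega^4,\omega^4].$$
The arrangement of $H$ together with the facets of $B$ is simple. No plane of $H$ meets the top or the bottom of $B$.

**Definition 2.2.** Let $L\subseteq H$. Consider a point $z$ over $Q$, with $\beta$ planes of $L$ strictly below it and $\gamma$ planes of $L$ through it. It belongs to the *skeleton* $\Gamma_j(L)$ if either

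- $\beta<j<\beta+\gamma$, or
- $\beta<j\le\beta+\gamma$ and $z$ is over $\partial Q$.

The points of the skeleton with $\gamma=3$ are its *Voronoi vertices*. We write $\Gamma=\Gamma_k(H)$.

Thus $\Gamma$ is a polygonal graph inside $B$. It projects injectively onto the union of $\partial Q$ and the edges of the diagram in $Q$.

Let $\varepsilon>0$ be infinitesimal relative to $\mathbb R(\omega)$, and let $\eta=(\varepsilon,\varepsilon^2,\varepsilon^3)$. All our *cells* are closed convex polytopes defined over $\mathbb R(\omega)$. A cell *holds* a point $z$ if it contains $z+\eta$. We use two facts about this perturbation.

- The vector $\eta$ satisfies no nontrivial affine equation over $\mathbb R(\omega)$. So the vertices of $\Gamma+\eta$ avoid cell boundaries, and its edges cross these boundaries transversally, in the interiors of facets.
- If a plane of $H$ misses a cell, then the cell and all the points it holds lie strictly on one side of the plane.

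Every predicate involving $\omega$ and $\varepsilon$ has constant degree, and takes constant time.

### 2.2. The triangulation

For $R\subseteq H$, let $\mathcal T(R)$ be the *bottom-vertex triangulation* of the arrangement of $R$ inside $B$ [Cla88]. Here "bottom" means lexicographically smallest. A simplex is spanned by an edge of the arrangement, the bottom vertex of a facet containing this edge, and the bottom vertex of a cell containing this facet.

The triangulation is face-to-face. We charge each simplex to an endpoint of its edge, and then each vertex is charged at most $48$ times.

For a simplex $\sigma$, let $D(\sigma)$ be the set of planes through its vertices, so that $|D(\sigma)|\le 9$. Let $K(\sigma)$ be the set of planes of $H$ crossing its interior. The planes meeting $\sigma$ are exactly those of $D(\sigma)\cup K(\sigma)$. The triangulation fits the Clarkson–Shor framework [Cla88, CS89]: if $\sigma$ occurs for some subset of $H$, then
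$$\sigma\in\mathcal T(R)\iff D(\sigma)\subseteq R\ \text{ and }\ K(\sigma)\cap R=\emptyset. \tag{1}$$

Har-Peled [Har16, Section 2] showed that point location in such a decomposition is a violator space problem. He also showed that such problems, in constant dimension, can be solved in expected linear time with $O(1)$ words. We use the following special case.

**Lemma 2.3** ([Har16]). *Suppose that membership in $R$ can be tested in constant time. Given a point $z$ in the interior of $B$, defined over $\mathbb R(\omega)$, the simplex of $\mathcal T(R)$ containing $z+\eta$ (or $z-\eta$) can be found in $O(n)$ expected time, using $O(1)$ words.*

Applied to the centroid of a facet, this finds the neighboring simplex across that facet.

### 2.3. A sample that is never stored

Let $\psi$ be a constant, to be fixed in Section 4. Find a prime $P\in[n,2n]$ by applying trial division to random numbers, which takes $O(\sqrt n\log n)$ expected time. Choose a uniformly random polynomial $g$ over $\mathbb Z_P$ of degree less than $2\psi+9$. Put the $i$th plane in $R$ if $g(i)<\lceil P/S\rceil$.

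The membership events are $(2\psi+9)$-wise independent, and each has probability between $1/S$ and $2/S$. We need a standard moment bound [Mul94, Theorem A.2.1]: a sum of identically distributed, $2\psi$-wise independent indicators with expectation $\mu\ge1$ vanishes with probability $O(\mu^{-\psi})$.

A simplex is *active* if it holds a point of $\Gamma$. Its *weight* is $w(\sigma)=\lceil(|K(\sigma)|+9)/S\rceil$. Set
$$N=\frac nS\Bigl(1+\frac kS\Bigr).$$

**Lemma 2.4.** *For a constant $c$ and $\psi\ge c+10$, the expected sum of $w(\sigma)^c$ over the active simplices of $\mathcal T(R)$ is $O(N)$.*

*Proof.* For $y\ge S$, let $\mathcal F_y$ be the set of all active simplices with $|K(\sigma)|\le y$ that occur for some subset of $H$. We first show that
$$\sum_{\sigma\in\mathcal F_y}y^{-|D(\sigma)|}=O(N). \tag{2}$$

Consider a fully independent sample $R'$, with probability $1/y$ per plane. By (1), each $\sigma\in\mathcal F_y$ occurs in $\mathcal T(R')$ with probability at least $y^{-|D(\sigma)|}/4$.

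Such a simplex holds a point of level between $k-3$ and $k-1$, and meets at most $y+9$ planes. So it is charged to a vertex whose level in $H$ is within $y+12$ of $k$. The full arrangement has the following vertices in this range of levels.

- There are $O(yn(k+y))$ vertices on three planes, by Lemma 2.1.
- There are $O(n(k+y))$ vertices on two planes and a side of $B$, by the bound on the first $k+y+12$ levels of a line arrangement [CS89].
- There are $O(n)$ vertices on one plane and an edge of $B$.
- There are at most eight corners of $B$.

These survive in $R'$ with probability $y^{-3}$, $y^{-2}$, $y^{-1}$ and $1$, respectively. The expected number of survivors is $O(n(k+y)/y^2+1)=O(N)$, which proves (2).

Now let $u\ge2$ be a power of two, and let $\sigma\in\mathcal F_{uS}\setminus\mathcal F_{uS/2}$. Conditioned on $D(\sigma)\subseteq R$, the membership events for $K(\sigma)$ are still $2\psi$-wise independent, and their expected sum is at least $u/2$. Hence
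$$\Pr[\sigma\in\mathcal T(R)]\le(2/S)^{|D(\sigma)|}\,O(u^{-\psi})\le (uS)^{-|D(\sigma)|}\,O(u^{9-\psi}).$$
The same bound holds trivially for $u=1$ and $\sigma\in\mathcal F_S$. The simplices in class $u$ have weight $O(u)$, so by (2) they contribute $O(Nu^{c+9-\psi})$. Summing over the powers of two gives $O(N)$. ∎

## 3. Handling a single simplex

Fix a simplex $\sigma$ of weight $w$. Let $L_0$ be the set of planes meeting it, and let $m=|L_0|\le wS$. A *portal* of $\sigma$ is a point $z\in\Gamma$ with $z+\eta\in\partial\sigma$. Our goal is to generate the portals of $\sigma$, possibly with repetitions, and the Voronoi vertices that $\sigma$ holds, each exactly once.

If $m>S^2$, brute force is enough. Every point we want is defined by at most three planes of $L_0$, together with facets of $\sigma$ and sides of $Q$. Each candidate is tested by one scan of the input. This uses $O(1)$ words and $O(nm^3)$ time, which is $O(nw^6)$ because $w>\sqrt m$. From here on, assume $m\le S^2$.

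### 3.1. Lists that fit in memory

The following lemma combines known tools. Its proof is in Appendix A.

**Lemma 3.1.** *Let $L\subseteq H$ be a stored list of $\ell$ planes, and let $1\le j\le\min(\ell,k)$. One can generate segments whose union is $\Gamma_j(L)$, and each of its Voronoi vertices exactly once. This takes $O(\ell\min(\ell,k)\log^{O(1)}\ell)$ expected time and $O(\ell\log^{O(1)}\ell)$ words.*

Choose a constant $c_1$ so that this routine needs $O(S)$ bits whenever $\ell\le m^*$, where
$$m^*=\max(96,\ S/\log^{c_1}n).$$

### 3.2. Splitting a list

A *prism* is a full-dimensional cell of the form
$$a_1\le x\le a_2,\qquad e_1(x)\le y\le e_2(x),\qquad f_1(x,y)\le z\le f_2(x,y),$$
whose boundaries are restricted as follows.

- Each $f_i$ is a plane of $L_0$, or the top or bottom of $B$.
- Each $e_i$ is the projection of the intersection of two such planes, or a side of $B$.
- Each $a_i$ is the abscissa of a crossing of two such lines, of such a line parallel to the $y$-axis, or of a side of $B$.

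A prism has at most eight vertices, and is specified by $O(1)$ planes of $L_0$. Let $L(\tau)$ be the set of planes of $L_0$ that meet the prism $\tau$.

**Lemma 3.2.** *There is a constant $C\ge2$ with the following property. A prism $\tau$ with $|L(\tau)|>96$ can be tiled by at most $C$ prisms $\tau'$, each with $|L(\tau')|\le|L(\tau)|/2$. Finding them takes $O(1)$ words and $O(1)$ expected scans of $L(\tau)$.*

*Proof.* Draw a constant number of random planes from $L(\tau)$, and add $f_1$ and $f_2$. Project all their pairwise intersections to the $xy$-plane, and add $e_1$ and $e_2$. Cut the base of $\tau$ into slabs at all crossings of these lines, and at those lines that are parallel to the $y$-axis. Cut each slab along the lines, and cut the part of $\tau$ over each trapezoid along the planes.

The pieces are prisms, and no drawn plane crosses their interiors. The sets of planes crossing a polytope with at most eight vertices form a range space of bounded VC dimension. By the $\varepsilon$-net theorem [HW87], for a large enough constant sample, with probability at least $1/2$ every piece is crossed by at most $|L(\tau)|/4$ planes.

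A plane that meets a piece without crossing it contains one of its vertices. There are at most $24\le|L(\tau)|/4$ such planes. We check the list sizes by a scan, and repeat on failure. ∎

Starting from $B$, apply Lemma 3.2 recursively, depth first, and stop when $|L(\tau)|\le m^*$. The depth of this tree is at most $\log w+O(\log\log n)$, and also $O(\log S)$. So the number of nodes is $(w\log n)^{O(1)}$, and also at most $S^{c_2}$ for a constant $c_2$.

Let $b(\tau)$ count the planes that miss $\sigma$ and pass below it, together with the planes of $L_0$ that miss $\tau$ and pass below it. One scan of the input gives $b(B)$. The value for a child is obtained from that of its parent by a scan of the parent's list.

For a point $z$ held by both $\sigma$ and $\tau$, exactly $b(\tau)$ planes outside $L(\tau)$ lie below $z$, and none passes through $z$. Therefore
$$z\in\Gamma\iff z\in\Gamma_{k-b(\tau)}(L(\tau)). \tag{3}$$

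At a leaf $\tau$ with $1\le k-b(\tau)\le|L(\tau)|$, we load $L(\tau)$ and apply Lemma 3.1. Of the resulting Voronoi vertices, we keep those held by both $\sigma$ and $\tau$. We also intersect the resulting segments with $\partial\sigma-\eta$, and keep the points held by $\tau$. The other leaves contribute nothing.

The leaves tile $B$. So by (3), this produces all the portals, and each required vertex exactly once.

### 3.3. Storing a list approximately

Scanning the whole input at every node would cost an extra polylogarithmic factor. We avoid this as follows.

Let $i_0=\lceil\log_2 w\rceil$. A node of depth less than $i_0$ stores no list. It scans $L(\tau)$ by testing all $n$ planes against $\sigma$ and $\tau$.

A node of depth $i_0+d$, for $d\ge0$, has at most $S/2^d$ planes. Divide the input array into blocks of length $\lceil n/(SC^d)\rceil$. The node stores only the numbers of the blocks that contain a plane of $L(\tau)$. It stores them in increasing order, writing each gap $g$ in a self-delimiting code of $O(\log 2g)$ bits.

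To scan $L(\tau)$, the node decodes these blocks and tests every plane in them against $\sigma$ and $\tau$. Since a child's list is contained in its parent's, the child's code can be written during one scan of the parent's list.

**Lemma 3.3.** *The codes along a root-to-leaf path occupy $O(S)$ bits in total. All scans together take $O(w^{O(1)}(n+S\log^{O(1)}n))$ expected time.*

*Proof.* At depth $i_0+d$ there are at most $S/2^d$ gaps, and their sum is at most $SC^d$. By concavity of the logarithm, the code has $O((d+1)S/2^d)$ bits. The sum over $d$ is $O(S)$.

One scan at this depth takes time
$$O\Bigl(S+\frac S{2^d}\Bigl\lceil\frac n{SC^d}\Bigr\rceil\Bigr)=O\Bigl(S+\frac n{(2C)^d}\Bigr).$$
There are at most $C^{i_0+d}$ nodes at this depth, and each performs $O(1)$ expected scans. The terms involving $n$ form a geometric series with sum $O(C^{i_0}n)$. This also bounds the cost of the nodes of depth less than $i_0$. Finally, $C^{i_0}=O(w^{O(1)})$, and the terms $S$ add up to $S(w\log n)^{O(1)}$. ∎

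### 3.4. The recursion stack

A stack frame refers to $O(1)$ planes of $L_0$. When $S$ is close to $\log n$, there is no room for a full pointer to each of them. So we divide the input into at most $S^{c_2}$ blocks of length $\lceil n/S^{c_2}\rceil$. The *name* of a plane of $L_0$ is the number of its block, together with its rank among the planes of $L_0$ in that block.

A name has $O(\log S)$ bits. Converting between a name and a pointer takes one scan of a block, which is $O(1+n/S^{c_2})$ time. Only the current frame is kept in pointer form, and each node causes $O(1)$ conversions. Their total cost is thus $O(n)$ plus a constant per node.

The rest of a frame consists of $b(\tau)-b(B)$, the number of the current child, and the location of the code. These also take $O(\log S)$ bits. The whole stack occupies $O(\log^2S)=O(S)$ bits.

### 3.5. The result

Each of the $(w\log n)^{O(1)}$ leaves costs $O(S\min(S,k)\log^{O(1)}n)$ expected time, by Lemma 3.1. Adding the costs above gives the following.

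**Lemma 3.4.** *There is an absolute constant $c$ such that the portals of a simplex $\sigma$, and the Voronoi vertices it holds, can be generated using $O(S)$ bits, in expected time*
$$O\bigl(w(\sigma)^c\,(n+S\min(S,k)\log^c n)\bigr).$$

## 4. The diagram in sublinear space

### 4.1. A tree on the active simplices

Order the points of $\Gamma$ lexicographically by their first two coordinates. Let $z_0$ be the point of $\Gamma$ over the corner $(-\omega,-\omega)$. The *root* is the simplex of $\mathcal T(R)$ that holds $z_0$. The *key* of an active simplex is the smallest point of $\Gamma$ that it holds.

**Lemma 4.1.** *The key of an active simplex $\sigma$ other than the root is a portal. The neighbor of $\sigma$ across the facet of this portal is active and has a smaller key.*

*Proof.* We first check that $z_0$ is the only local minimum of $\Gamma$. A point inside an edge is not a local minimum. Neither is a point over $\partial Q$ other than $z_0$. At a Voronoi vertex, three convex cells meet along three distinct lines. All three angles there are less than $\pi$, and so one edge leaves to the left.

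Let $z$ be the key of $\sigma$. If $z+\eta$ were interior to $\sigma$, then $z$ would be a local minimum, and $\sigma$ would be the root. So $z$ is a portal. At $z+\eta$, an edge of $\Gamma+\eta$ crosses the interior of a facet transversally. The order is monotone along this edge, and it increases into $\sigma$. Hence it decreases into the neighbor. ∎

Call this neighbor the *parent* of $\sigma$. Keys decrease along parent links, so the links form a tree spanning all the active simplices. The parent is found by taking the smallest portal generated by Lemma 3.4, and then applying Lemma 2.3.

### 4.2. The algorithm

First find $z_0$. This amounts to selecting the $k$th lowest plane over a corner of $Q$. Quickselect does so in $O(n\log n)$ expected time, storing only the two current bounds and making $O(1)$ scans per pivot. Then locate the root, and traverse the tree as follows.

1. On first entering a simplex, output the Voronoi vertices it holds.
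2. Go over its facets that have a portal, in a fixed canonical order. For each, compute the neighbor across it. If the parent of that neighbor is the current simplex, descend into the neighbor.
3. When no facet remains, move to the parent, and resume after the facet just crossed. If the current simplex is the root, stop.

Apart from the seed and the calls to Lemma 3.4, the traversal stores only $O(1)$ simplices and facet numbers.

**Theorem 4.2.** *Let $n$ sites in general position be given in read-only memory. Let $1\le k<n$, $\kappa=\min(k,n-k)$ and $\log n\le S\le n$. The vertices of the order-$k$ Voronoi diagram can be listed, each exactly once, using $O(S)$ bits of work space, in expected time*
$$O\Bigl(\frac{n^2}{S}+\frac{n^2\kappa}{S^2}+n\kappa\log^{O(1)}n\Bigr).$$

*Proof.* Each Voronoi vertex is held by exactly one simplex. That simplex is active, and so it is visited.

Only active simplices are examined, since a neighbor across a portal holds that portal. Each simplex has at most four neighbors. So each active simplex accounts for $O(1)$ calls to Lemmas 2.3 and 3.4. These calls use fresh random bits, and the points and simplices they find do not depend on those bits.

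Take $\psi=\lceil c\rceil+10$, with $c$ as in Lemma 3.4. By Lemma 2.4, the expected time is
$$O\bigl(n\log n+Nn+NS\min(S,k)\log^c n\bigr).$$
Here $Nn=n^2/S+n^2k/S^2$, and $NS\min(S,k)\le2nk$. ∎

### 4.3. Reporting whole edges

An *envelope tree* on $\ell$ planes is a balanced binary tree with the planes at its leaves. Each node stores the lower envelope of the planes in its subtree, preprocessed for point location and ray shooting [DK90]. The tree is built in $O(\ell\log^2\ell)$ time and uses $O(\ell\log\ell)$ words.

Given a point, we descend only into the nodes whose envelope is not strictly above it. This finds the $t$ planes below or through the point in $O((t+1)\log^2\ell)$ time. It also partitions the other planes into $O((t+1)\log\ell)$ subtrees, whose envelopes are strictly above the point. So the first plane hit by a ray from the point can be found within the same time bound.

**Corollary 4.3.** *The edges of the diagram, each with its endpoints, can be listed using $O(S)$ bits, in $O((n^2\kappa/S+n\kappa^2)\log^{O(1)}n)$ expected time.*

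*Proof.* Buffer the output of Theorem 4.2 in batches of $\ell=\lceil S/\log^2n\rceil$ vertices. For each batch, read $H$ in chunks of $\ell$ planes. Build the envelope tree of each chunk, and shoot the three edge rays of every buffered vertex, ignoring the three planes through that vertex.

Over all the chunks, at most $k+2$ planes lie below or through a given vertex. So a ray costs $O((n/\ell+k)\log^2n)$ time, and there are $O(nk)$ rays. Building the trees costs $O(n\log^2 n)$ per batch, which is within the bound. Report a bounded edge from its lexicographically smaller endpoint, and an unbounded edge from its only endpoint. ∎

## 5. The lower bound

We use the method of Borodin and Cook [BC82], as in Beame's bound for unique elements [Bea91]. The argument assumes only that the memory has $S$ bits and that a step reads $O(1)$ sites. The sites have integer coordinates of $O(\log n)$ bits. Throughout, $n$ is sufficiently large.

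### 5.1. The input distribution

All the sites have the form $(u,u^2)$ with $u>0$. Consider the circle through the sites with parameters $u_1<u_2<u_3$. The power of the point $(u,u^2)$ with respect to this circle is
$$(u-u_1)(u-u_2)(u-u_3)(u+u_1+u_2+u_3).$$
So the sites are in general position. The circle encloses exactly the sites before $u_1$ and the sites between $u_2$ and $u_3$.

Assume first that $k=\kappa$. Let $W=\lfloor n/5\rfloor$ and $V=\lfloor W/2\rfloor$. The input has three parts.

- The *head* consists of $n-W-V-1\ge\kappa$ fixed sites, which come first along the parabola.
- The *anchors* $a_0,\ldots,a_W$ are fixed sites that follow the head, with parameters spaced $n$ apart. *Gap* $g$ lies between $a_{g-1}$ and $a_g$.
- Each of $V$ *random sites* picks a gap, uniformly and independently. The $i$th one is placed at offset $i$ in its gap.

A *probe* is a triple consisting of a head site $p$ and two anchors $a_g,a_{g'}$ with $g<g'$. Let $\nu(g,g')$ be the number of sites strictly between these anchors. The probe is a vertex of the diagram if and only if
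$$\#\{\text{sites before }p\}+\nu(g,g')\in\{\kappa-2,\ \kappa-1\}. \tag{4}$$

If $k>n/2$, reverse the order of the whole construction along the parabola, and read "before" in the reversed order. The left side of (4) then counts the sites outside the circle, and (4) is again the condition for being a vertex.

**Lemma 5.1.** *On every such input, at least $\kappa W/50$ probes are vertices.*

*Proof.* Every pair with $\nu(g,g')\le\kappa-1$ extends to a probe satisfying (4). Fix $d$ with $1\le d\le\lceil\kappa/10\rceil$, and consider the $W+1-d$ pairs $(g,g+d)$.

A pair fails only if it surrounds at least $\kappa-d+1\ge d$ random sites. Each random site is surrounded by at most $d$ of the pairs, so at most $V$ pairs fail. At least $W+1-d-V\ge W/5$ pairs remain. Now sum over $d$. ∎

### 5.2. A short computation finds few vertices

**Lemma 5.2.** *Let $f\ge1$ be an integer, and let $M=2f\min(f,\kappa)$. Consider a decision tree that reads at most $V/2$ sites and then names $M$ distinct probes. The probability that all of them are vertices is at most $e\sqrt n\,(0.99)^f$.*

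*Proof.* Condition on a leaf of the tree. We may assume that its probes are all vertices for some input. By (4), each pair of anchors then occurs in at most two of them, and has $g'-g\le\kappa$. So there are at least $f\min(f,\kappa)$ distinct pairs.

Let $A$ and $A'$ be the numbers of distinct left and right anchors among these pairs. The number of pairs is at most $AA'$, and also at most $\kappa A'$. Hence $\max(A,A')\ge f$. By symmetry, assume $A'\ge f$, and keep $f$ probes with distinct right anchors.

The $V'\ge V/2$ unread random sites are still independent and uniform. Let $Y_g$ count those in gap $g$. Replace the $Y_g$ by independent Poisson variables with mean $V'/W\in[1/5,1/2]$. Conditioning on their sum being $V'$ restores the true distribution. This event has probability at least $1/(e\sqrt n)$.

Expose the Poisson variables from left to right. Given $Y_1,\ldots,Y_{g'-1}$, condition (4) for a probe with right anchor $a_{g'}$ confines $Y_{g'}$ to two consecutive values. For a mean in $[1/5,1/2]$, this has probability at most $0.99$. So all $f$ conditions hold with probability at most $(0.99)^f$. Undoing the replacement costs a factor of at most $e\sqrt n$. ∎

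### 5.3. The result

**Theorem 5.3.** *Let $1\le k<n$, $\kappa=\min(k,n-k)$ and $S\ge\log n$. Any Las Vegas algorithm that lists the vertices of the order-$k$ Voronoi diagram using $S$ bits has worst-case expected time*
$$T=\Omega\Bigl(\frac{n^2}{S}+\frac{n^2\kappa}{S^2}+n\kappa\Bigr).$$

*Proof.* Lemma 5.1 gives $T=\Omega(n\kappa)$. We may assume $T\le n^3$.

By Markov's inequality and averaging, we can fix the random choices of every step so that the algorithm stops within $2T$ steps on at least half of our inputs. Cut these steps into phases of $\Theta(n)$ steps, each reading at most $V/2$ sites.

For a fixed phase and a fixed initial memory state, the computation is a decision tree. Apply Lemma 5.2 to the first $M$ distinct probes it outputs, if there are that many. Take $f=\lceil c'S\rceil$ for a large constant $c'$. There are $O(n^32^S)$ choices of phase and state. By the union bound, the probability that any of them outputs $M$ correct probes is less than $1/2$.

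So there is an input on which the algorithm stops within $2T$ steps and outputs fewer than $M$ distinct probes in each phase. By Lemma 5.1, the number of phases is at least $\kappa W/(50M)$. Therefore
$$T+n=\Omega\Bigl(\frac{n^2\kappa}{S\min(S,\kappa)}\Bigr)=\Omega\Bigl(\frac{n^2}{S}+\frac{n^2\kappa}{S^2}\Bigr).$$
Since $T=\Omega(n)$, the theorem follows. ∎

## 6. Epilogue

The two bounds have the same explanation. In $\Theta(n)$ steps, an algorithm with $S$ bits can deal with about $S$ sites, and these account for about $S\min(S,\kappa)$ of the $n\kappa$ vertices. So doubling the memory divides the time by four while $S<\kappa$, and by two after that, until the time reaches the size of the output.

Three questions remain open. Can the last term in Theorem 4.2 be reduced to $O(n\kappa+n\log n)$? Can the algorithm be made deterministic? Can whole edges be reported as fast as vertices?

## References

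- **[ABMS98]** P. K. Agarwal, M. de Berg, J. Matoušek and O. Schwarzkopf. Constructing levels in arrangements and higher order Voronoi diagrams. *SIAM J. Comput.* 27, 1998.
- **[AF92]** D. Avis and K. Fukuda. A pivoting algorithm for convex hulls and vertex enumeration of arrangements and polyhedra. *Discrete Comput. Geom.* 8, 1992.
- **[AMRW11]** T. Asano, W. Mulzer, G. Rote and Y. Wang. Constant-work-space algorithms for geometric problems. *J. Comput. Geom.* 2, 2011.
- **[BC82]** A. Borodin and S. Cook. A time-space tradeoff for sorting on a general sequential model of computation. *SIAM J. Comput.* 11, 1982.
- **[Bea91]** P. Beame. A general sequential time-space tradeoff for finding unique elements. *SIAM J. Comput.* 20, 1991.
- **[BKM18]** B. Banyassady, M. Korman and W. Mulzer. Geometric algorithms with limited workspace: a survey. arXiv:1806.05868, 2018.
- **[BKM+18]** B. Banyassady, M. Korman, W. Mulzer, A. van Renssen, M. Roeloffzen, P. Seiferth and Y. Stein. Improved time-space trade-offs for computing Voronoi diagrams. *J. Comput. Geom.* 9, 2018.
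- **[CCZ24]** T. M. Chan, P. Cheng and D. W. Zheng. An optimal algorithm for higher-order Voronoi diagrams in the plane: the usefulness of nondeterminism. *SODA*, 2024.
- **[Cha00]** T. M. Chan. Random sampling, halfspace range reporting, and construction of $(\le k)$-levels in three dimensions. *SIAM J. Comput.* 30, 2000.
- **[Cla88]** K. L. Clarkson. A randomized algorithm for closest-point queries. *SIAM J. Comput.* 17, 1988.
- **[CS89]** K. L. Clarkson and P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4, 1989.
- **[DE14]** O. Darwish and A. Elmasry. Optimal time-space tradeoff for the 2D convex-hull problem. *ESA*, 2014.
- **[DK90]** D. P. Dobkin and D. G. Kirkpatrick. Determining the separation of preprocessed polyhedra: a unified approach. *ICALP*, 1990.
- **[EJKS14]** A. Elmasry, D. D. Juhl, J. Katajainen and S. R. Satti. Selection from read-only memory with limited workspace. arXiv:1407.3342, 2014.
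- **[EW86]** H. Edelsbrunner and E. Welzl. Constructing belts in two-dimensional arrangements with applications. *SIAM J. Comput.* 15, 1986.
- **[Har16]** S. Har-Peled. Shortest path in a polygon using sublinear space. *J. Comput. Geom.* 7, 2016. arXiv:1412.0779.
- **[HKS16]** S. Har-Peled, H. Kaplan and M. Sharir. Approximating the $k$-level in three-dimensional plane arrangements. *SODA*, 2016.
- **[HW87]** D. Haussler and E. Welzl. $\varepsilon$-nets and simplex range queries. *Discrete Comput. Geom.* 2, 1987.
- **[KMR+18]** M. Korman, W. Mulzer, A. van Renssen, M. Roeloffzen, P. Seiferth and Y. Stein. Time-space trade-offs for triangulations and Voronoi diagrams. *Comput. Geom.* 73, 2018.
- **[Lee82]** D. T. Lee. On $k$-nearest neighbor Voronoi diagrams in the plane. *IEEE Trans. Comput.* 31, 1982.
- **[Mul91]** K. Mulmuley. On levels in arrangements and Voronoi diagrams. *Discrete Comput. Geom.* 6, 1991.
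- **[Mul94]** K. Mulmuley. *Computational Geometry: An Introduction Through Randomized Algorithms*. Prentice Hall, 1994.
- **[PR98]** J. Pagter and T. Rauhe. Optimal time-space trade-offs for sorting. *FOCS*, 1998.

## Appendix A. Proof of Lemma 3.1

Every object stored below is defined by $O(1)$ planes, and so occupies $O(1)$ words.

### A.1. Near-quadratic time, for any order

We first generate $\Gamma_j(L)$ in $O(\ell^2\log^2\ell)$ time with $O(\ell)$ words. We use the following result [EW86]: a level with $t$ breakpoints in an arrangement of $\ell$ lines can be traced in $O((\ell+t)\log^2\ell)$ time and $O(\ell)$ words. Applied in the vertical planes over the four sides of $Q$, it yields the part of the skeleton over $\partial Q$.

For the remaining part, work with the sites themselves, replacing $j$ by $\ell-j$ if the planes were negated. We may assume $1\le j<\ell$, since otherwise there are no edges. Fix a site $p$, and put $q^*=2(q-p)/|q-p|^2$ for every other site $q$. The point $p+\alpha u$ is nearer to $q$ than to $p$ if and only if $\alpha\langle u,q^*\rangle>1$.

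Let $\lambda(u)$ be the $j$th largest of the values $\langle u,q^*\rangle$. The edges of the diagram on bisectors involving $p$ are traced by the point $p+u/\lambda(u)$, over the directions $u$ with $\lambda(u)>0$. Let $u$ run along the four sides of a square centered at the origin. On the line supporting each side, $\lambda$ is a level of a line arrangement, so it can be traced as above.

A breakpoint of $\lambda$ corresponds to a circle through $p$ and two more sites. If $\lambda>0$, this circle has $j-1$ or $j-2$ sites inside. If $\lambda<0$, it has that many outside. The case $\lambda=0$ would require three collinear sites. By Lemma 2.1, there are $O(\ell^2)$ breakpoints over all choices of $p$, which gives the time bound.

Each Voronoi vertex is a breakpoint for each of its three sites. We report it for the one with the smallest index, treating the sides of the square as half-open.

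This proves Lemma 3.1 when $\ell\le k\log^2\ell$, and when $\ell$ is bounded by a constant.

### A.2. Shallow levels

Otherwise, we cover the level by a level of a random sample, as in [HKS16]. Sample each plane of $L$ independently with probability $1/k$. Let $J=\lceil c''\log\ell\rceil$, for a large constant $c''$.

Mulmuley's algorithm [Mul91] computes the first $J$ levels of $r$ planes in $O(rJ^2\log r)$ expected time. Use it to obtain the surface formed by the $J$th lowest sample plane over $Q$, and triangulate its faces. There are $O((\ell/k)\log^{O(1)}\ell)$ triangles in expectation.

For a triangle $\Delta$, let $L_\Delta$ be the set of planes of $L$ that pass below or through at least one of its corners. Let $L'_\Delta$ be the set of those that pass strictly below all three corners. At most nine planes pass through the corners. So the sample contains at most $J+9$ planes of $L_\Delta$, and at least $J-10$ planes of $L'_\Delta$.

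Over all triples of points, there are only $\ell^{O(1)}$ sets of these two forms. By Chernoff's inequality and the union bound, with high probability every triangle satisfies
$$|L_\Delta|\le4kJ\qquad\text{and}\qquad|L'_\Delta|\ge k. \tag{5}$$

Compute these lists with an envelope tree (Section 4.3), and verify (5). If it fails, or if this preparation exceeds a suitable budget of $\ell\log^{O(1)}\ell$ steps, start again. An attempt succeeds with constant probability, and the budget also bounds its space.

By (5), over the projection of $\Delta$, the $j$th lowest plane lies strictly below $\Delta$. This holds both in $L$ and in $L_\Delta$. All the planes outside $L_\Delta$ lie strictly above $\Delta$. Hence $\Gamma_j(L)$ and $\Gamma_j(L_\Delta)$ agree over this projection.

Apply A.1 to each $L_\Delta$, and clip the segments to the projection of $\Delta$. Report a Voronoi vertex $v$ only for the triangle whose projection contains that of $v+\eta$. The total expected time is
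$$O\bigl((\ell/k)\cdot k^2\log^{O(1)}\ell\bigr)=O(\ell k\log^{O(1)}\ell).$$
∎
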